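\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Exact boundary between vortex and center-of-mass rotation
of attractive Bose gases in weakly anharmonic traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An attractive Bose gas in a rotating anharmonic trap is believed to choose
between a multiply quantized vortex and center-of-mass motion. At finite
winding number the evidence has come from trial states, linear stability and
numerics. We prove this alternative in the limit of weak anharmonicity and
weak attraction, with the exact boundary for every winding number. A vortex is
the unique global energy minimum all the way up to its energetic instability.
Beyond that point every mean-field ground state has its center of mass off the
axis, and the displacement sets in continuously. The same boundary governs the
three-dimensional Gross-Pitaevskii ground state, and it separates complete
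condensation from fragmentation in the many-body problem.
\end{abstract}

\maketitle

The sign of the scattering length decides how a trapped Bose gas stores angular
momentum. For weak attraction and harmonic confinement, Wilkin
{\it et al.}~\cite{wilkin} showed that the lowest state of given angular
momentum, the yrast state, is a motion of the center of mass (CM). This state is
fragmented in the laboratory frame but condensed in the CM frame~\cite{pp}.
Lundh, Collin and Suominen~\cite{lcs} observed that a quartic term in the trap
stabilizes CM motion and also allows multiply quantized vortices. They estimated
the boundary between the two with an ansatz in which CM and internal motion
factorize. Gross-Pitaevskii (GP) calculations later indicated a gradual
transition~\cite{cls}. Kavoulakis, Jackson and Baym~\cite{kjb} found the line on
which a vortex becomes unstable against admixture of the two neighboring angular
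momenta. Their picture is supported by diagonalization of small
systems~\cite{bargi}, and related traps have been studied
since~\cite{perrin,nguyen}. Local stability, however, does not tell whether some
distant state lies below the vortex, nor what replaces it. Correggi, Guo and
Luo~\cite{cgl} recently proved a sharp threshold for a planar gas in the limit
of infinitely fast rotation, where the winding number diverges and the problem
reduces to one on a ring~\cite{ksu,dell}. In this Letter we answer both
questions for {\it every finite} winding number, where there is no such
reduction.

We work at zero temperature, with weak anharmonicity and weak attraction in an
arbitrary ratio. We first derive conditions that any mean-field ground state
must obey. Next we prove an upper bound on the attraction that is exact near a
vortex and valid for all states. The two together determine the phases. Finally
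we carry the result over to the three-dimensional GP functional and to the
many-body problem.

In units where $\hbar$, the atomic mass and the radial trap frequency are one,
$N$ bosons in a frame rotating at angular velocity $\Omega$ have the Hamiltonian
\begin{equation}\label{ham}
H=\sum_{i}\Big[-\tfrac12\nabla_i^2
+\tfrac12\big(r_i^2+\lambda r_i^4+\omega_z^2z_i^2\big)-\Omega L_{z,i}\Big]
+4\pi a_s\sum_{i<j}\delta({\bf r}_i-{\bf r}_j).
\end{equation}
Here $(r,\theta,z)$ are cylindrical coordinates and $a_s<0$. We let
$\lambda\to0$ at fixed $\omega_z$ and fixed values of
\begin{equation}
\nu=\frac{\Omega-1}{\lambda}-\frac32,\qquad
g=\Big(\frac{2\omega_z}{\pi}\Big)^{1/2}\frac{N|a_s|}{\lambda}>0 .
\end{equation}
The relevant orbitals are then those of the lowest Landau level (LLL),
$\phi_n\propto r^ne^{in\theta}e^{-(r^2+\omega_zz^2)/2}$ with $n\ge0$. Up to a
constant, the projection of $H$ on the LLL is $\lambda H_N/2$, where
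\begin{equation}\label{hn}
H_N=\sum_i\epsilon^{(i)}-\frac{2g}{N}\sum_{i<j}P^{(ij)},\qquad
\epsilon\phi_n=\epsilon_n\phi_n,\quad \epsilon_n=(n-\nu)^2,
\end{equation}
and $P$ projects a pair on zero relative angular momentum. A normalized
condensate $u=\sum_nc_n\phi_n$ has the mean-field energy per particle
\begin{equation}\label{en}
E[u]=\langle\epsilon\rangle-gI,\qquad
I=\|P(u\otimes u)\|^2
=\sum_{S\ge0}2^{-S}\Big|\sum_{n=0}^S\binom Sn^{1/2}c_nc_{S-n}\Big|^2\le1 .
\end{equation}
For the vortex $\phi_n$, $I$ equals $A_n=\binom{2n}{n}4^{-n}$. With
$\hat a\phi_n=\sqrt n\,\phi_{n-1}$, the angular momentum per particle is
$\ell=\langle\hat a^\dagger\hat a\rangle$. The CM lies at the distance
$\zeta=|\langle\hat a\rangle|$ from the axis, and it carries the part $\zeta^2$
of $\ell$.

For $\nu\le1/2$ the state $\phi_0$ minimizes both terms of $E$, so the gas stays
at rest. From now on $\nu>1/2$, and $m\ge1$ is an integer nearest to $\nu$. The
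trap favors $\phi_m$, whereas the attraction favors a displaced Gaussian, for
which $I=1$. Put $e_k=\epsilon_{m+k}-\epsilon_m$ and
\begin{equation}\label{gc}
g_c(\nu)=\frac1{2A_m}\Big(\frac{\gamma}{e_1}+\frac1{e_{-1}}\Big)^{-1},\qquad
\gamma=\frac m{m+1},\qquad e_{\pm1}=1\pm2(m-\nu),
\end{equation}
with $g_c=0$ at half-integer $\nu$. This is the instability line of
Ref.~\cite{kjb} in closed form. Our main result is that it is the true phase
boundary.

(i) {\it For $g\le g_c$ the vortex $\phi_m$ is, up to a phase, the only
minimizer of $E$.}

(ii) {\it For $g>g_c$ every minimizer has $c_n>0$ for all $n\ge0$, after a
rotation and a change of phase. In particular $\zeta>0$. The share of the
angular momentum carried by the CM obeys}
\begin{equation}\label{share}
\zeta^2/\ell>1-2/(gA_m).
\end{equation}

(iii) {\it If $g_c>0$ and $g\downarrow g_c$ at fixed $\nu$, then $\zeta$ lies
between two positive multiples of $(g-g_c)^{1/2}$.}

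We begin with general properties of minimizers. They exist because
$\epsilon_n\to\infty$ and $I$ is norm continuous. Replacing $c_n$ by $|c_n|$
cannot lower $I$, so we take $c_n\ge0$ and return to the phases later. With
$\psi=P(u\otimes u)$ and $\mu=2E-\langle\epsilon\rangle$, the first and second
variations give
\begin{gather}
\langle v,(\epsilon-\mu)u\rangle=2g\langle v\otimes u,\psi\rangle,\label{el}\\
\langle v,(\epsilon-\mu)v\rangle-4g\|P(v\otimes u)\|^2
-2g\,{\rm Re}\langle\psi,v\otimes v\rangle\ge0\qquad(v\perp u).\label{hess}
\end{gather}
Equation (\ref{el}) implies $\sum n^4c_n^2<\infty$, which justifies the
manipulations below. For $v=\phi_n$ its right side is a sum of nonnegative
terms. Hence, if $n_1,n_2,n_3$ are occupied, so is $n_1+n_2-n_3$ whenever it is
nonnegative. Taking the smallest spacing $q$ between occupied orbitals, we see
that {\it the occupied orbitals are either a single one or all $n\ge0$ in one
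residue class modulo $q$.}

We test Eq.~(\ref{hess}) with displacements. Let $b=\hat a-\zeta$, and for a pair
let $B_\pm=(b_1\pm b_2)/\sqrt2$. Then $B_+$ commutes with $P$ and $B_-\psi=0$.
Since $P$ is unchanged by exchange of the particles,
\begin{gather*}
P(bu\otimes u)=B_+\psi/\sqrt2,\qquad
P(b^\dagger u\otimes u)=B_+^\dagger\psi/\sqrt2,\\
\langle\psi,b^\dagger bu\otimes u\rangle
=\langle\psi,b^\dagger u\otimes bu\rangle=\tfrac12\|B_+\psi\|^2 .
\end{gather*}
Define $\Pi=g\|B_+\psi\|^2$,
$X=\langle b^\dagger u,[\epsilon,b^\dagger]u\rangle$ and
$Y=\langle bu,[\epsilon,b]u\rangle$. Equation (\ref{el}) yields
\begin{equation}\label{ids}
\begin{gathered}
\langle b^\dagger bu,(\epsilon-\mu)u\rangle=\Pi,\qquad
\langle bu,(\epsilon-\mu)bu\rangle=Y+\Pi,\\
\langle b^\dagger u,(\epsilon-\mu)b^\dagger u\rangle=X+\Pi+2gI .
\end{gathered}
\end{equation}
Insert $v=\alpha e^{i\varphi}b^\dagger u+\beta e^{-i\varphi}bu$ in
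Eq.~(\ref{hess}) and average over $\varphi$. Using
$\|B_+^\dagger\psi\|^2=\|B_+\psi\|^2+I$, we obtain for all real $\alpha,\beta$
\begin{equation}\label{xy}
\alpha^2X+\beta^2Y\ge(\alpha+\beta)^2\Pi .
\end{equation}
The expectation of $[\epsilon,\hat a+\hat a^\dagger]$ vanishes for real $c_n$, so
\begin{equation}\label{sumxy}
X+Y=\sum_nc_n^2\big[(n+1)(\epsilon_{n+1}-\epsilon_n)
+n(\epsilon_{n-1}-\epsilon_n)\big]=4\ell+1-2\nu<4\ell .
\end{equation}

Two conclusions follow. First, for $u=\phi_n$ we have $X=(n+1)[1+2(n-\nu)]$,
$Y=n[1-2(n-\nu)]$ and $\Pi=2gnA_n$. Equation (\ref{xy}) excludes $n=0$. For
$n\ge1$ it requires $X,Y>0$ and $\Pi(1/X+1/Y)\le1$. Thus {\it a single orbital
can minimize $E$ only if $n=m$ and $g\le g_c$.} Second, $E\le E[\phi_m]$ gives
$\epsilon-\mu\ge2gA_m$, and Eq.~(\ref{xy}) gives $\Pi\le X$. Since
$\|bu\|^2=\ell-\zeta^2$, we find $2gA_m(\ell-\zeta^2)\le Y+\Pi<4\ell$, which is
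Eq.~(\ref{share}).

The central step is a bound on $I$ that makes no reference to the trap. For any
$m\ge1$ and any normalized $u$, write $x_k=|c_{m+k}|$ and $p_k=x_k^2$, with
$x_k=0$ for $k<-m$. We claim that
\begin{equation}\label{main}
D\equiv\frac{I}{A_m}-1\le2s^2+\sum_{|k|\ge2}\kappa_kp_k,\qquad
s=\sqrt\gamma\,x_1+x_{-1},
\end{equation}
where, for $l\ge3$,
\begin{equation}\label{kappa}
\begin{aligned}
\kappa_2&=2+\tfrac{25}{2}\gamma,&\kappa_l&=2+(10l+1)\gamma,\\
\kappa_{-2}&=12,&\kappa_{-l}&=10l-7+5(l-1)\gamma .
\end{aligned}
\end{equation}
The term $2s^2$ is the exact second-order change of $D$ under a positive
admixture of $\phi_{m\pm1}$. Sharp bounds on $I$ in the opposite direction,
suited to repulsion in a harmonic trap, are given in Refs.~\cite{ggt,schwinte}.
Our use of the normalization in the Cauchy-Schwarz steps adapts an argument of
G\'erard and Grellier~\cite{gg} for one-sided Fourier series.

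To prove Eq.~(\ref{main}) we may take $c_n\ge0$. Define positive weights by
\[
w_{ij}^2=\frac{2^{-2m-i-j}}{A_m}\binom{2m+i+j}{m+i},\qquad
\eta_i=w_{ii}^2=\frac{A_{m+i}}{A_m},\qquad \eta\equiv\eta_{-1}=\frac{2m}{2m-1}.
\]
The $\eta_i$ decrease with $i$, and $\eta_0=1$. We have $w_{-1,1}^2=\gamma$,
$w_{01}^2=(1+\gamma)/2$, $w_{0,-2}^2=2-\eta$, and
\begin{subequations}
\begin{align}
w_{ij}^2&\le\eta_{\max(i,j)},\label{wa}\\
w_{ij}^2&\le\gamma\qquad(j\ge1,\ i\le j-2),\label{wb}\\
\eta_{k-l}&\le A_k/A_l\qquad(0\le k\le l\le m).\label{wc}
\end{align}
\end{subequations}
Indeed, $w_{i+1,j}^2/w_{ij}^2=(2m+i+j+1)/(2m+2i+2)$, so $w_{ij}$ is nondecreasing
in $i$ up to $i=j$ and decreases afterwards. This gives (\ref{wa}). It also gives
(\ref{wb}), because $\binom{2n+2}{n}4^{-n-1}$ is nonincreasing in $n$ and hence
$w_{j-2,j}\le w_{-1,1}$. Finally, $\eta_{k-l}$ is the product of $2n/(2n-1)$ over
$m-l+k<n\le m$, which is largest for $m=l$.

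Grouping the terms of $I$ by the angular momentum transfer $k$ gives
\[
I/A_m=\sum_{k\in\mathbb Z}\sum_{i,j}
w_{i,j+k}\,w_{i+k,j}\,x_ix_{i+k}x_jx_{j+k},
\]
where $k$ and $-k$ contribute equally. Log-convexity of the factorial implies
$w_{i,j+k}w_{i+k,j}\le w_{i,i+k}w_{j,j+k}$. For $k\ge2$ the contribution is
therefore at most $\rho_k^2$, with $\rho_k=\sum_iw_{i,i+k}x_ix_{i+k}$.

For $k=1$ set $t_i=\sqrt{\eta_{i+1}}$ for $i<0$, $t_0=\sqrt\gamma$, and $t_i=1$
for $i>0$. The coefficient $w_{i,j+1}w_{i+1,j}$ is at most $t_it_j$ unless
$i=j=0$. This follows from log-convexity and (\ref{wa}) if both indices are
nonzero, and from (\ref{wa}) and (\ref{wb}) if one is zero. The term $i=j=0$
exceeds this bound by $(1-\gamma)p_0p_1$ in total for $k=\pm1$. The excess
cancels against the terms $(0,1)$ and $(1,0)$ of
$\sum_{i,j}(w_{ij}^2-1)p_ip_j$, which is the $k=0$ part of $D$. Hence
\begin{equation}\label{split}
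D\le D_0+2\sum_{k\ge1}\rho_k^2,\qquad \rho_1=\sum_it_ix_ix_{i+1},\qquad
D_0=\sum_{i,j<0}(\eta_{\max(i,j)}-1)p_ip_j .
\end{equation}
Order the terms of $D_0$ by their lower index $-l$. By (\ref{wc}),
$\eta_{-l}\le1/A_l$ and $2\eta_{1-l}\le1/A_l$. With $p_<=\sum_{i<0}p_i$ this gives
\begin{equation}\label{d0}
D_0\le(\eta-1)p_{-1}^2+p_<\sum_{l\ge2}(1/A_l-1)\,p_{-l}.
\end{equation}

The difficult terms are the quartic ones that contain only $x_{\pm1}$, since
the coefficient of $s^2$ leaves no room for them. We absorb them in the
remainder of a Cauchy-Schwarz inequality. Write $\rho_1=\sum_ix_iy_i$ with
$y_0=s$, $y_l=x_{l+1}$ and $y_{-l}=\sqrt{\eta_{-l}}\,x_{-l-1}$ for $l\ge1$.
Lagrange's identity reads
$\rho_1^2=\sum_iy_i^2-\sum_{i<j}(x_iy_j-x_jy_i)^2$. Keeping two of the squares,
\begin{equation}\label{r1}
2\rho_1^2\le2s^2+2\sum_{l\ge2}(p_l+\eta_{1-l}p_{-l})-2\xi_+^2-2\xi_-^2,
\end{equation}
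where $\xi_+=x_1s-x_0x_2$ and $\xi_-=x_{-1}s-\sqrt\eta\,x_0x_{-2}$. Since
$p_{-1}\le x_{-1}s=\xi_-+\sqrt\eta\,x_0x_{-2}$,
\begin{equation}\label{pm1}
(\eta-1)p_{-1}^2\le\xi_-^2+2(\eta-1)p_0p_{-2}.
\end{equation}
For $m=1$ this holds because $\eta=2$ and $x_{-2}=0$. For $m\ge2$ it follows from
$\eta\le4/3$ and $(\xi+y)^2\le3\xi^2+\frac32y^2$.

In each product $x_ix_{i+k}$ with $k\ge2$, call the index of larger modulus outer
and the other one inner; in a tie the positive index is outer. Let $\tau_k^+$ and
$\tau_k^-$ be the parts of $\rho_k$ with outer index $\ge3$ and $\le-3$. No inner
index occurs twice in $\tau_k^\pm$. By Cauchy-Schwarz and $\sum p_i=1$,
$(\tau_k^\pm)^2$ is therefore at most the sum of $w^2p_{\rm outer}$ over its
terms. The same holds for $\tau_2=\tau_2^++\tau_2^-$. In $\rho_2$ we use
\[
\sqrt\gamma\,x_1x_{-1}\le\tfrac14s^2
=\tfrac14\big[\sqrt\gamma\,(\xi_++x_0x_2)+\xi_-+\sqrt\eta\,x_0x_{-2}\big]
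\]
and obtain
\[
0\le\rho_2\le\tfrac14\sqrt\gamma\,\xi_++\tfrac14\xi_-
+\tfrac54\sqrt\gamma\,x_0x_2+hx_0x_{-2}+\tau_2 .
\]
Here $h=\sqrt{2-\eta}+\sqrt\eta/4$, so $h^2\le\frac52-\frac{15}{16}\eta$. We now
apply $(\sum z_i)^2\le\sum z_i^2/f_i$, valid for positive $f_i$ with
$\sum f_i\le1$. The weights are
$(\frac1{16},\frac18,\frac14,\frac5{16},\frac14)$ for $k=2$, four equal ones for
$k=3$, and $(\frac15,\frac25,\frac25)$ for $k\ge4$. They give
\begin{equation}\label{rk}
\begin{aligned}
2\rho_2^2&\le2\xi_+^2+\xi_-^2+\tfrac{25}2\gamma p_0p_2
+(16-6\eta)p_0p_{-2}+8\tau_2^2,\\
2\rho_3^2&\le8\gamma p_{-1}p_2+8p_1p_{-2}+8(\tau_3^+)^2+8(\tau_3^-)^2,\\
2\rho_k^2&\le10\gamma p_{-2}p_2\,\delta_{k4}+5(\tau_k^+)^2+5(\tau_k^-)^2
\qquad(k\ge4).
\end{aligned}
\end{equation}

When Eqs.~(\ref{d0})--(\ref{rk}) are inserted in Eq.~(\ref{split}), the terms
$\xi_\pm^2$ cancel. The factors multiplying $p_2$ and $p_{-2}$ are at most
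\begin{gather*}
2+\gamma\big(\tfrac{25}2p_0+8p_{-1}+10p_{-2}\big)\le\kappa_2,\\
2\eta+(14-4\eta)p_0+8p_1+\tfrac53p_<\le14-2\eta\le\kappa_{-2}.
\end{gather*}
The second line is needed only for $m\ge2$, where $1<\eta\le4/3$. An index
$l\ge3$ is outer for $k\le2l$. By (\ref{wb}) its factor is at most
$2+\gamma[16+5(2l-3)]=\kappa_l$. The index $-l$ is outer for $k<2l$. Using
(\ref{wa}) and (\ref{wc}) for $k\le l$, and (\ref{wb}) for $k>l$, its factor is
at most
\[
\frac{A_0+2A_1+8A_2+8A_3+5\sum_{k=4}^lA_k}{A_l}-1+5(l-1)\gamma
=10l+4-\frac{55}{16A_l}+5(l-1)\gamma .
\]
Here we used $\sum_{k=0}^lA_k=(2l+1)A_l$. As $A_l\le5/16$, the result is at most
$\kappa_{-l}$. This proves Eq.~(\ref{main}).

Statement (i) now follows by comparison with the trap energy. Let $g_c>0$, so
that $e_{\pm1}>0$. The quadratic spectrum satisfies
$2e_k=k(k+1)e_1+k(k-1)e_{-1}$. Equation (\ref{gc}) and Cauchy-Schwarz then give
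\begin{equation}
\frac{e_1p_1+e_{-1}p_{-1}}{g_cA_m}\ge2s^2,\qquad
\frac{e_k}{g_cA_m}\ge K_k\equiv
\Big[\sqrt{\gamma k(k+1)}+\sqrt{k(k-1)}\Big]^2 .
\end{equation}
The index $-l$ occurs only if $\gamma\ge l/(l+1)$. With this restriction
$K_k>\kappa_k$ in every case:
\begin{align*}
K_2&\ge2+(6+4\sqrt3)\gamma>\kappa_2,\\
K_l&>2+(4l^2-4)\gamma>\kappa_l\qquad(l\ge3),\\
K_{-2}&\ge\tfrac{22}3+4\sqrt2>\kappa_{-2},\\
K_{-3}&=12+6\gamma+12\sqrt{2\gamma}>23+10\gamma=\kappa_{-3},\\
K_{-l}&\ge l(l+1)+(\tfrac34+\sqrt3)\,l(l-1)>3l^2\ge15l-12\ge\kappa_{-l}
\qquad(l\ge4).
\end{align*}
By concavity, the fourth line need only be checked at $\gamma=3/4$ and $1$. For
$g\le g_c$ we conclude that
\begin{equation}\label{gap}
E[u]-E[\phi_m]=\sum_ke_kp_k-gA_mD\ge g_cA_m\sum_{|k|\ge2}(K_k-\kappa_k)p_k .
\end{equation}
A minimizer thus occupies finitely many orbitals. As shown above, it then
occupies a single one, which must be $\phi_m$.

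For $g>g_c$ no single orbital is a minimizer. To prove (ii) we must exclude a
spacing $q\ge2$, that is, a centered cloud with $q$-fold symmetry. Suppose that
$u$ is such a minimizer, so that $\zeta=0$. Let $n_*$ be an occupied orbital
nearest to $\nu$, and put
\[
d=|n_*-\nu|,\qquad T=\langle\epsilon\rangle-d^2>0,\qquad
\sigma=2(d^2-\epsilon_m)\ge0 .
\]
Equations (\ref{ids})--(\ref{sumxy}) with $\alpha=\beta$ give
$(d^2-\mu)\ell\le\Pi<\ell$. Hence $2E=\langle\epsilon\rangle+\mu>2d^2+T-1$.
Comparing $E$ with $E[\phi_{n_*}]$ and $E[\phi_m]$, we find
\begin{equation}\label{three}
2gA_{n_*}<1,\qquad T+2gA_m<1-\sigma,\qquad T\le g(I-A_{n_*}).
\end{equation}
The last inequality forces $n_*\ge1$, since $I\le A_0$. The second gives
$\sigma<1$ and so $d<1$. Thus either $n_*=m$, or $|n_*-m|=1$ and $\sigma=4d-2$.
In both cases $2d\le1+\sigma/2$.

In this paragraph only, $p_j$, $e_j$, $\gamma$, the weights and $D$ are defined
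with $n_*$ in place of $m$. Call the side of $n_*$ on which $\nu$ lies the near
side, choosing $j<0$ if $d=0$. Occupied indices $j\ne0$ have $|j|\ge2$, and
\begin{equation}\label{sides}
e_j\ge(1-\sigma)|j|(|j|-1)\quad\text{(near side)},\qquad
e_j\ge j^2\quad\text{(far side)}.
\end{equation}
From $T=\sum_je_jp_j<1-\sigma$ we get $p_<<1/2$. Now return to
Eq.~(\ref{split}), where $\rho_1=p_{-1}=0$. Split each $\rho_k$ in two by the sign
of the outer index, this time giving ties to the far side. Then $2\rho_k^2$ is at
most four times the sum of $w^2p_{\rm outer}$, and so $D\le\sum_j\kappa_j'p_j$.
Apart from ties, an outer index $j$ has at most $|j|-1$ occupied partners, none
adjacent to it. Without ties the coefficients, including $D_0$, therefore obey
\begin{align*}
\kappa'_j&\le4\gamma(j-1)\le2\gamma j(j-1)\qquad(j\ge2),\\
\kappa'_{-2}&\le4(2-\eta)+\tfrac12(\eta_{-2}-1)\le4,\\
\kappa'_{-l}&\le4(l-1)\frac{A_2}{A_l}+\frac1{2A_l}
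=\frac{3l-2}{2A_l}\le2l(l-1)\qquad(l\ge3).
\end{align*}
We used $(\eta_{-2}-1)/(\eta-1)=(4n_*-3)/(2n_*-3)\le5$ for $n_*\ge2$, and
$lA_l\ge15/16$ for $l\ge3$. A tie adds at most $4$, so $\kappa_j'\le2j^2$ on the
far side. If the near side is $j<0$, then $A_{n_*}\le A_m$. If it is $j>0$, then
$\gamma A_{n_*}\le A_{n_*+1}\le A_m$. In all cases Eqs.~(\ref{three}) and
(\ref{sides}) give $gA_{n_*}\kappa'_j<e_j$. It follows that
$T\le gA_{n_*}D<T$, a contradiction.

Therefore $q=1$ and no $c_n$ vanishes. A complex minimizer has the same $I$ as
the sequence $|c_n|$, which requires $c_n^{*2}c_{n-1}c_{n+1}>0$. Its phases are
thus linear in $n$, and a rotation and a change of phase remove them. This
completes the proof of (ii).

For (iii), let $\Delta=g-g_c\downarrow0$, and let $C$ denote positive constants
that depend only on $\nu$. By compactness and (i), the minimizers tend to
$\phi_m$. Put $U=p_1+p_{-1}$ and $W=\sum_{|k|\ge2}k^2p_k$. Since
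$\kappa_k<K_k$ and $\kappa_k/K_k\to0$, the argument behind Eq.~(\ref{gap}) gives
$E-E[\phi_m]\ge W/C-C\Delta U$. A three-orbital trial state has
$D=2s^2+O(U^2)$. Choosing $x_1/x_{-1}=\sqrt\gamma\,e_{-1}/e_1$, with $U$ a small
multiple of $\Delta$, shows that $\min E-E[\phi_m]\le-\Delta^2/C$. Keeping one
term on the right of Eq.~(\ref{el}) gives $x_1\ge x_{-1}/C$ and
$x_2\ge x_1^2/C$, so $W\ge U^2/C$. Altogether $\Delta^2+U^2+W\le C\Delta U$.
Hence $\Delta/C\le U\le C\Delta$ and $W\le C\Delta^2$. Inserting this in
$\zeta=\sum_n\sqrt{n+1}\,c_nc_{n+1}$ proves (iii).

We next remove the restriction to the LLL. Up to a constant, the
three-dimensional GP energy per particle belonging to Eq.~(\ref{ham}) is
$\lambda F_\lambda/2$, where
\begin{equation}
F_\lambda[\Phi]=\langle\Phi,Q_\lambda\Phi\rangle-gI,\qquad
Q_\lambda=\frac2\lambda{\cal K}+r^4-(2\nu+3)L_z+\nu^2-2 .
\end{equation}
Here $I=J\int|\Phi|^4$ with $J=(2\pi)^{3/2}\omega_z^{-1/2}$, and
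${\cal K}=\frac12\boldsymbol\pi^2+\frac12\omega_z^2z^2-1-\frac12\omega_z$ with
$\boldsymbol\pi=-i\nabla-\hat{\bf z}\times{\bf r}$. The operator ${\cal K}$ is
nonnegative, its kernel is the LLL, and there $F_\lambda=E$. An attractive gas in
three dimensions is only metastable. We therefore define a GP ground state as a
minimizer among normalized states with $I\le2$, a condition that excludes
collapse and admits the entire LLL.

(iv) {\it Fix $\nu$ and $g$, and let $\lambda$ be sufficiently small. GP ground
states exist and solve the GP equation. If $g<g_c$, each is exactly of the form
$f(r,z)e^{im\theta}$. If $g>g_c$, each has its CM off the axis.}

To see this, note that $L_z=(\hat{\bf z}\times{\bf r})\cdot\boldsymbol\pi+r^2$
implies $Q_\lambda\ge{\cal K}/\lambda+r^4/2-C$ for small $\lambda$. Functions of
bounded norm and bounded $\langle Q_\lambda\rangle$ thus have bounded
$\|\nabla\Phi\|_2$ and $\langle r^4+z^2\rangle$. By Rellich's theorem they have
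subsequences that converge in $L^2$ and $L^4$, along which $\langle{\bf r}\rangle$
and $\langle L_z\rangle$ converge too. This gives existence. When $\lambda\to0$,
any such limit $u$ lies in the LLL, and by Fatou's lemma
$\langle u,\epsilon u\rangle\le\liminf\langle Q_\lambda\rangle$. Since
$\min F_\lambda\le\min E$, ground states accumulate only at minimizers of $E$. In
particular $I<2$ eventually, so
$(Q_\lambda-\mu_\lambda)\Phi=2gJ|\Phi|^2\Phi$ with $\mu_\lambda=F_\lambda-gI$.
The claim for $g>g_c$ now follows from (ii).

For $g<g_c$ choose the phase so that $\Phi\to\phi_m$. Write $\Phi=\Phi_m+\chi$,
where $\Phi_m$ is the component with $L_z=m$. Then $\chi\to0$ in $L^2$ and $L^4$.
Because $Q_\lambda$ commutes with $L_z$ and $|\Phi_m|^2\Phi_m\perp\chi$, the GP
equation gives
\[
\langle\chi,(Q_\lambda-\mu_\lambda)\chi\rangle
=2gJ\int\big(2|\Phi_m|^2|\chi|^2+{\rm Re}\,\Phi_m^2\chi^{*2}\big)
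+O(\|\chi\|_4^3).
\]
Suppose $\chi\ne0$ along a sequence $\lambda\to0$. Then
$\chi/(\|\chi\|_2+\|\chi\|_4)$ has bounded $\langle Q_\lambda\rangle$. A
subsequence converges to a nonzero LLL function $v\perp\phi_m$ for which the left
side of Eq.~(\ref{hess}), at $u=\phi_m$, is nonpositive. But that expression is
affine in $g$, positive at $g=0$, and nonnegative at $g_c$ by (i). It is
therefore positive for $g<g_c$. This contradiction shows that $\chi=0$.

The many-body Hamiltonian (\ref{hn}) can be treated without an ansatz. In a state
of definite total angular momentum $L$ the one-body density matrix is diagonal in
the $\phi_n$, so its eigenvalues are the occupations of these orbitals. The
maximum of $g_c$ over $|\nu-m|<1/2$, reached at $e_1=\sqrt\gamma\,e_{-1}$, is
\begin{equation}\label{tip}
g_m^*=\frac{4^m}{\binom{2m}{m}}\Big(1+\sqrt{\frac m{m+1}}\Big)^{-2}.
\end{equation}

(v) {\it Let $N\to\infty$. If $g\le g_c$, ground states of $H_N$ with definite
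$L$ condense completely into $\phi_m$. If $g>g_c$, each fixed orbital holds a
fraction of the atoms that is bounded away from zero. Yrast states with $L=mN$
condense completely if and only if $g\le g_m^*$.}

We use the quantum de Finetti theorem~\cite{hm,lnr}. It states that if the
trace-one one-body density matrices of a sequence of $N$-boson states are
precompact in trace norm, then along a subsequence the $k$-body density matrices
converge in trace norm to $\int(|u\rangle\langle u|)^{\otimes k}d{\cal P}(u)$ for
every $k$, with ${\cal P}$ a probability measure on unit vectors. Bounded energy
per particle ensures precompactness, since $\epsilon_n\to\infty$ and $P$ is
bounded. Fatou's lemma then gives
$\liminf\langle H_N\rangle/N\ge\int E\,d{\cal P}$. Product states show that the
ground-state energy per particle is at most $\min E+o(1)$, so ${\cal P}$ is
supported on minimizers. The occupation fractions tend to
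$\int|c_n|^2d{\cal P}$, and (i) and (ii) give the first two claims.

At fixed $L$ a change of $\nu$ only shifts the energy, so we may choose $\nu$ with
$g_c=g_m^*$. The state $\phi_m^{\otimes N}$ has $L=mN$, and the same argument
proves complete condensation for $g\le g_m^*$. For $g>g_m^*$ take
$u=\sqrt{1-2t}\,\phi_m+\sqrt t\,(\phi_{m-1}+\phi_{m+1})$ with $t$ small, so that
\[
E[u]-E[\phi_m]=2t(1-g/g_m^*)+O(t^2)<0 .
\]
Project $u^{\otimes N}$ on $L=mN$ and normalize. This multiplies the block of the
two-body density matrix with pair angular momentum $S$ by
${\rm Prob}(\Sigma_{N-2}=mN-S)/{\rm Prob}(\Sigma_N=mN)$, where $\Sigma_N$ is a
sum of $N$ independent variables with distribution $|c_n|^2$. These have mean
$m$, so the ratio tends to one by the local central limit theorem. The yrast
energy per particle is thus at most $E[u]+o(1)$. Complete condensation along any
subsequence would have to be into $\phi_m$, because $n$ has mean $m$ and bounded
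variance. It would cost at least $E[\phi_m]$ per particle and is therefore
impossible.

Equation (\ref{tip}) gives the exact slope, near the origin, of the boundary at
fixed angular momentum that Fig.~2 of Ref.~\cite{lcs} approximates. In the rigid
CM state with $L=mN$, $n$ has variance $m$ and $I=1$. Equating its energy to that
of the vortex gives $g=m/(1-A_m)$, which is $2$ for $m=1$ and $3.2$ for $m=2$.
The true values are $g_1^*=12-8\sqrt2\approx0.686$ and
$g_2^*=40-16\sqrt6\approx0.808$. For large $m$ even the power differs, since
$g_m^*\sim\sqrt{\pi m}/4$. The same scale controls the CM motion: by
Eq.~(\ref{share}) the CM carries more than the fraction $1-8g_m^*/g$ of the
angular momentum, uniformly in $m$. As $m\to\infty$, $A_mg_c$ approaches
$\frac14-(m-\nu)^2$, the ring threshold of Refs.~\cite{ksu,cgl}.

In conclusion, a weakly attractive Bose gas in a weakly anharmonic trap rotates
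in exactly two ways as far as symmetry is concerned. Up to the line (\ref{gc}) it
forms a pure vortex and is completely condensed. Beyond it the CM leaves the axis
continuously, and the many-body state of definite angular momentum is fragmented
over infinitely many orbitals. The results are asymptotic in $\lambda$ and do not
concern the approach to collapse. We have not proved that the displaced minimizer
is unique up to rotations. A further discontinuous transition, as proposed in
Ref.~\cite{kjb}, is therefore not excluded, but it could involve no change of
symmetry. In a trap of the type used in Ref.~\cite{bretin}, the transition would
appear as a square-root onset of the displacement of the cloud when $|a_s|$ is
raised through its critical value.

\end{document}
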